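\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The Khavinson problem for derivatives of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sharp pointwise estimates for the derivatives of order $k$ of bounded harmonic functions in $\mathbf R^n$, $n\ge3$. In the half-space we solve the problem for all $k$ and $n$: the norm of the $k$-th differential and the $k$-th normal derivative have the same sharp constant, which we find explicitly. In the unit ball we prove that the radial direction is extremal at every point for all sufficiently large $k$, and for all $k$ near the boundary and near the centre. For $k=1$ the statement is Khavinson's conjecture. In the plane it is false for $k=4$.
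\end{abstract}

\maketitle

\section{Introduction}

\subsection{Estimates of derivatives in plane domains}
If $f$ is analytic in the upper half-plane and has bounded real part, then
\[
|f^{(k)}(z)|\le K_k(\operatorname{Im}z)^{-k}\sup|\operatorname{Re}f| .
\]
The best constant for $k=1$ is $2/\pi$. Sharp real-part theorems of higher order, in the half-plane and in the disc, were obtained by Kresin and Maz'ya \cite{KMhigh}, Kalaj and Elkies \cite{KE}, and Kresin \cite{Kr}. Since $|f^{(k)}|$ is the largest directional derivative of order $k$ of $\operatorname{Re}f$, these are theorems about bounded harmonic functions. We look for their counterparts in $\mathbf R^n$, and assume from now on that $n\ge3$.

\subsection{The Khavinson problem of order $k$}
Let $U$ range over the bounded real harmonic functions in the unit ball $\mathbf B^n$, or in the half-space $\mathbf R^n_+=\{x_n>0\}$. For a unit vector $\ell$, let $\mathcal C_k(x;\ell)$ and $\mathcal C_k(x)$ be the best constants in
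\[
|\partial_\ell^kU(x)|\le\mathcal C_k(x;\ell)\sup|U|,\qquad
\|D^kU(x)\|\le\mathcal C_k(x)\sup|U| .
\]
Here $\|D^kU\|$ is the maximum of $|\partial_{\ell_1}\cdots\partial_{\ell_k}U|$ over unit vectors $\ell_j$. By Banach's theorem on symmetric multilinear forms \cite{Ba}, one may take all $\ell_j$ equal. Hence
\[
\mathcal C_k(x)=\max_\ell\mathcal C_k(x;\ell).
\]
Put $\mathbf n_x=x/|x|$ in the ball and $\mathbf n_x=-\mathbf e_n$ in the half-space.

\begin{conjecture}\label{CONJ}
For every $k\ge1$ we have $\mathcal C_k(x)=\mathcal C_k(x;\mathbf n_x)$.
\end{conjecture}

The case $k=1$ goes back to Khavinson \cite{Kh} and was formulated in all dimensions by Kresin and Maz'ya \cite{KMball}, who proved it in the half-space \cite{KM}. In the ball it was proved by Markovi\'c \cite{Ma} near the boundary, by Kalaj \cite{Ka} for $n=4$, by Melentijevi\'c \cite{Me} for $n=3$, and by Liu \cite{Liu} in general. We know of no earlier solution for any $k\ge2$, in either domain.

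Write $\lambda=(n-2)/2$, let $G_m=C_m^\lambda$ be the Gegenbauer polynomial, and put
\[
c_n=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)} .
\]

\begin{theorem}\label{TH.HALF}
Conjecture \ref{CONJ} holds in $\mathbf R^n_+$ for all $n\ge3$ and all $k$. The sharp estimate is
\[
\|D^kU(x)\|\le C_k\,x_n^{-k}\sup|U|,
\]
where
\begin{equation}\label{CK}
C_k=\frac{2(k-1)!\,c_n}{n-2}\sum_{t:\,G_{k+1}(t)=0}|t|^{k+1}(1-t^2)^{\frac{n-1}2}\,|G_{k+1}'(t)| .
\end{equation}
For $k\ge2$ the only extremal directions are $\pm\mathbf n_x$.
\end{theorem}

For $k=1$, formula \eqref{CK} gives the constant of \cite{KM}. For the Hessian it gives
\[
C_2=12\sqrt3\,n\,c_n\,(n-1)^{\frac{n-1}2}(n+2)^{-\frac{n+2}2}.
\]

\begin{theorem}\label{TH.BALL}
For every $n\ge3$ there are $k_0$ and $\varepsilon>0$ with the following property. Let $k\ge2$, $x\in\mathbf B^n\setminus\{0\}$ and $\ell\ne\pm\mathbf n_x$. Then $\mathcal C_k(x;\ell)<\mathcal C_k(x;\mathbf n_x)$ in each of the cases
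\[
\text{\rm i) } k\ge k_0;\qquad \text{\rm ii) } |x|<\varepsilon;\qquad \text{\rm iii) } |x|>1-\varepsilon .
\]
\end{theorem}

Thus in each dimension the conjecture remains open only for finitely many orders $k$, on a compact shell in the ball. We do not settle these cases, and our $k_0$ and $\varepsilon$ are not explicit. The restriction $n\ge3$ is essential (Remark \ref{RE.PLANE}).

Section 2 contains integral representations of $\mathcal C_k(x;\ell)$. In Section 3 we prove Theorem \ref{TH.HALF}. An interpolation formula reduces the problem to zonal harmonics, Green's formula turns their weighted $L^1$ norms into sums over the zeros of $G_{k+1}$, and these sums are compared with Gauss quadrature. Section 4 treats the ball. Gegenbauer polynomials were used for $k=1$, in a different way, in \cite{Liu}. The idea of passing from the half-space to points near the sphere is taken from \cite{Ma}.

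\section{Integral representations of $\mathcal C_k(x;\ell)$}

\subsection{Zonal harmonics}
Standard facts on orthogonal polynomials are taken from \cite{Sz}. Let $\mathcal N(y)=|y|^{2-n}$. For a unit vector $v$, the generating function of $G_m$ gives
\begin{equation}\label{GEN}
\partial_v^m\mathcal N(y)=(-1)^m m!\,|y|^{2-n-m}\,G_m(\langle v,y\rangle/|y|).
\end{equation}
Let $\sigma$ be the normalized area measure on $\partial\mathbf B^n$. Under $\sigma$, the variable $\langle v,\eta\rangle$ has distribution $d\nu(t)=c_n(1-t^2)^{\lambda-1/2}dt$. The $G_m$ are orthogonal in $L^2(\nu)$, and
\begin{equation}\label{ODE}
(1-t^2)G_m''-(n-1)tG_m'+\mu_mG_m=0,\qquad \mu_m=m(m+n-2).
\end{equation}
Equivalently, $G_m(\langle v,\cdot\rangle)$ is annihilated by $\Delta_S+\mu_m$, where $\Delta_S$ is the spherical Laplacian.

Let $\xi$ be the first coordinate of a uniformly distributed point of the unit sphere of $\mathbf R^{n-1}$, and let $\E$ denote the mean over $\xi$. Put
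\[
T_\tau f(t)=\E f\big(t\cos\tau+\xi\sqrt{1-t^2}\sin\tau\big).
\]
If the unit vectors $v$ and $e$ make the angle $\tau$, this is the mean of $f(\langle e,\eta\rangle)$ over the parallel $\langle v,\eta\rangle=t$. The operator $T_\tau$ is positive and self-adjoint in $L^2(\nu)$, and it multiplies $G_j$ by $G_j(\cos\tau)/G_j(1)$. So it preserves integrals and does not raise degrees. Also
\begin{equation}\label{T2}
t^2-T_\tau(t^2)=Y(t)\sin^2\tau,\qquad Y(t)=\frac{nt^2-1}{n-1}.
\end{equation}

\begin{lemma}\label{LE.GREEN}
Let $t_1,\dots,t_m$ be the zeros of $G_m$, and let $a_i=c_n(1-t_i^2)^{\lambda+1/2}|G_m'(t_i)|$. If $f\in C^2(\partial\mathbf B^n)$ has mean $\bar f(t)$ over the parallel $\langle v,\eta\rangle=t$, then
\[
\int|G_m(\langle v,\eta\rangle)|\,(\Delta_S+\mu_m)f\,d\sigma=2\sum_ia_i\bar f(t_i).
\]
\end{lemma}

\begin{proof}
Apply Green's formula on each of the $m+1$ nodal zones and add. The $i$-th nodal parallel bounds two zones. Its normalized area is $c_n(1-t_i^2)^\lambda$, and the outer normal derivative of $|G_m|$ on it is $-\sqrt{1-t_i^2}\,|G_m'(t_i)|$.
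\end{proof}

\subsection{The half-space}
In both domains the Poisson integral maps $L^\infty$ isometrically onto the bounded harmonic functions \cite{ABR}. Hence $\mathcal C_k(x;\ell)$ is the $L^1$ norm of $\partial_\ell^kP(x,\cdot)$, where $P$ is the Poisson kernel. By symmetry it depends on $\ell$ only through the angle $\tau\in[0,\pi/2]$ between the lines spanned by $\ell$ and $\mathbf n_x$.

\begin{lemma}\label{LE.HALF}
In $\mathbf R^n_+$ we have $\mathcal C_k(x;\ell)=x_n^{-k}C_k(\tau)$, where
\[
C_k(\tau)=\frac1{n-2}\int|\partial_\ell^k\partial_n\mathcal N(\eta)|\,|\eta_n|^{k-1}d\sigma(\eta).
\]
\end{lemma}

\begin{proof}
We have $P(x,y)=-2\,\partial_n\mathcal N(x-y)/((n-2)\omega_n)$, where $\omega_n$ is the area of the unit sphere. Substitute $x-y=x_n\eta/\eta_n$ with $\eta_n>0$, so that $dy=\omega_nx_n^{n-1}\eta_n^{-n}d\sigma$. The function $|\partial_\ell^k\partial_n\mathcal N|$ is even and homogeneous of degree $1-n-k$, which gives the formula.
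\end{proof}

\subsection{The unit ball}
For $x\in\mathbf B^n$ and $\eta\in\partial\mathbf B^n$ put
\begin{gather*}
\rho=|x|,\quad p=1-\rho^2,\quad z=\langle x,\ell\rangle,\quad s=\langle x,\eta\rangle,\quad t=\langle\ell,\eta\rangle,\\
S=\sqrt{p+s^2},\quad r=S+s,\quad w=r^k/S,\quad \alpha=kS+\lambda r,\\
K=\alpha G_k(t)-(z-st)G_k'(t).
\end{gather*}
Note that $0<r\le2S\le2$.

\begin{lemma}\label{LE.BALL}
In $\mathbf B^n$ we have
\[
\mathcal C_k(x;\ell)=\frac{k!}{\lambda p^k}F(\rho,\tau),\qquad F(\rho,\tau)=\int w|K|\,d\sigma(\eta).
\]
The function $F$ extends continuously to $\rho=1$, with $F(1,\tau)=2^k\lambda\,C_k(\tau)/k!$.
\end{lemma}

\begin{proof}
The kernel $P=(1-|x|^2)|x-\zeta|^{-n}$ satisfies $\lambda P=(\lambda+x\cdot\nabla_x)\mathcal N(x-\zeta)$. Therefore
\[
\lambda\,\partial_\ell^kP=(k+\lambda+x\cdot\nabla_x)\,\partial_\ell^k\mathcal N(x-\zeta).
\]
Write $\zeta=x+R\eta$. Then $R=S-s=p/r$ and $d\sigma(\zeta)=R^{n-1}S^{-1}d\sigma(\eta)$. By \eqref{GEN},
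\[
\lambda\,\partial_\ell^kP=k!\,R^{1-n-k}\big[((k+\lambda)R+(k+2\lambda)s)G_k(t)-(z-st)G_k'(t)\big].
\]
The bracket equals $K$, and the formula follows.

Since $w\le2r^{k-1}$, dominated convergence gives the continuous extension. For $\rho=1$ the weight $w$ vanishes where $s<0$. Where $s>0$ we have $w=2^ks^{k-1}$ and, by \eqref{GEN}, $k!\,|K|=|\langle x,\nabla\partial_\ell^k\mathcal N(\eta)\rangle|$. Now compare with Lemma \ref{LE.HALF}.
\end{proof}

Take $\ell=\mathbf e_1$ and $x=(z,b,0,\dots,0)$, where $z=\rho\cos\tau$ and $b=\rho\sin\tau$. Write $\eta=(\cos\theta,\xi\sin\theta,\dots)$. Then $F=c_n\E\,\Phi(z,b\xi)$, where
\begin{equation}\label{SLICE}
\begin{gathered}
\Phi(z,\beta)=\int_0^\pi w|K|\sin^{n-2}\theta\,d\theta,\qquad K=\alpha g-s'g',\\
g(\theta)=G_k(\cos\theta),\qquad s=z\cos\theta+\beta\sin\theta .
\end{gathered}
\end{equation}
Primes on $g,s,K$ denote derivatives in $\theta$. In $\Phi$ we treat $p$ as an independent parameter. The substitution $\theta\mapsto\pi-\theta$ shows that $\Phi$ is even in $z$.

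The function $K$ does not vanish at $\theta=0,\pi$. Wherever its zeros are simple, $\Phi$ is smooth, and for $\partial=\partial_z$ or $\partial_\beta$ we have
\begin{equation}\label{DER}
\begin{split}
\partial\Phi&=\int_0^\pi\sgn K\;\partial(wK)\sin^{n-2}\theta\,d\theta,\\
\partial^2\Phi&=\int_0^\pi\sgn K\;\partial^2(wK)\sin^{n-2}\theta\,d\theta+2\sum_{K(\theta)=0}\frac{w(\partial K)^2}{|K'|}\sin^{n-2}\theta .
\end{split}
\end{equation}
The density of $\xi$ is a multiple of $(1-\xi^2)^{(n-4)/2}$, so $(n-2)\E[\xi f(\xi)]=\E[(1-\xi^2)f'(\xi)]$. Applying this to $\partial_\tau F=c_n\E[z\xi\Phi_\beta-b\Phi_z]$, we get
\begin{equation}\label{DTAU}
\partial_\tau F=-c_n\,zb\,\mathcal D,\qquad
\mathcal D=\E\Big[\frac{\Phi_z(z,b\xi)}z-\frac{1-\xi^2}{n-2}\,\Phi_{\beta\beta}(z,b\xi)\Big].
\end{equation}
Here $\Phi_z/z=\int_0^1\Phi_{zz}(uz,\beta)\,du$ is continuous also at $z=0$.

\section{Solution to the optimisation problem in the half-space}

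In this section $m=k+1$, and $c$ denotes positive constants depending on $m$ and $n$.

\subsection{Reduction to zonal harmonics}
The next lemma is a form of the classical interpolation formula of M. Riesz and Szeg\H o.

\begin{lemma}\label{LE.RIESZ}
Let $v(\theta)=\ell\cos\theta+\ell^\perp\sin\theta$, where $\ell,\ell^\perp$ are orthonormal, and let $0<\tau\le\pi/2$. Then
\[
\partial_\ell^{m-1}\partial_{v(\tau)}=\sum_{j=0}^{m-1}(-1)^j\gamma_j\,\partial^m_{v(\vartheta_j)},\qquad
\vartheta_j=\frac{\tau+j\pi}m,\quad\gamma_j=\frac{\sin^2\tau}{m^2\sin^2\vartheta_j},
\]
and $\sum\gamma_j=1$.
\end{lemma}

\begin{proof}
Let $f$ be a form of degree $m$ in $\cos\theta$ and $\sin\theta$. By Liouville's theorem,
\[
\frac{f(\theta)}{\sin(\tau-m\theta)}=\mathrm{const}-\frac1m\sum_j(-1)^jf(\vartheta_j)\cot(\theta-\vartheta_j).
\]
Differentiation at $\theta=0$ gives
\[
f(0)\cos\tau+m^{-1}f'(0)\sin\tau=\sum_j(-1)^j\gamma_jf(\vartheta_j).
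\]
Take first $f(\theta)=\partial^m_{v(\theta)}$, and then $f(\theta)=\cos(m\theta-\tau)$.
\end{proof}

Put
\[
I(v)=\int|G_m(\langle v,\eta\rangle)|\,|\eta_n|^{m-2}d\sigma(\eta).
\]
Choose the sign of $\ell$ and the vector $\ell^\perp$ so that $v(\tau)=\mathbf e_n$. Lemmas \ref{LE.HALF} and \ref{LE.RIESZ} and formula \eqref{GEN} give
\begin{equation}\label{RED}
C_k(\tau)\le\frac{m!}{n-2}\sum_j\gamma_jI(v(\vartheta_j)),\qquad C_k(0)=\frac{m!}{n-2}I(\mathbf e_n).
\end{equation}
For $k=1$ the function $I$ is constant, so \eqref{RED} already gives the theorem of Kresin and Maz'ya. For $k\ge2$ we must maximize $I$.

Let $\psi(t)=|t|^m$. Then $(\Delta_S+\mu_m)|\eta_n|^m=m(m-1)|\eta_n|^{m-2}$. If $v$ makes the angle $\tau$ with the $x_n$-axis, Lemma \ref{LE.GREEN} yields
\begin{equation}\label{NODAL}
I(v)=\frac2{m(m-1)}\sum_ia_i\,T_\tau\psi(t_i).
\end{equation}

\subsection{Comparison with Gauss quadrature}
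Let $Q(f)=\sum W_if(t_i)$ be the Gauss rule for $\nu$ with nodes $t_1,\dots,t_m$. It is exact up to degree $2m-1$. By \cite[\S15.3]{Sz}, $W_i$ is proportional to $(1-t_i^2)^{-1}G_m'(t_i)^{-2}$. Put
\[
\delta=\frac{n-1}8 .
\]

\begin{lemma}\label{LE.SONIN}
The numbers $(1-t_i^2)^\delta a_i/W_i$ are nondecreasing in $|t_i|$.
\end{lemma}

\begin{proof}
Write $G=G_m$ and $\mu=\mu_m$. Since all zeros of $G$ are real, Laguerre's inequality $f'^2\ge ff''$ holds for $f=G/(t-t_i)$. At $t_i$ it reads $3G''^2\ge4G'G'''$. Computing $G''$ and $G'''$ from \eqref{ODE}, we get $(n-1)(n+7)t_i^2\le4(\mu-n+1)(1-t_i^2)$. Hence
\begin{equation}\label{ZERO}
t_i^2\le\frac{\mu-n+1}{\mu+(n-1)(n+3)/4}\le\frac{\mu-2\lambda}{\mu+\lambda^2}.
\end{equation}

We now argue as in Sonin's theorem. Put
\[
e=\frac{n-3}{12},\quad u=1-t^2,\quad y=u^{(\lambda+e)/2}G,\quad \dot y=u^{1/2-e}\,\frac{dy}{dt}.
\]
Equation \eqref{ODE} becomes $\ddot y+Vy=0$, where
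\[
V=u^{-2e}(\mu+A-B/u),\qquad A=\lambda^2-e^2,\quad B=(\lambda+e)(\lambda-1-e).
\]
We claim that $V$ is nondecreasing in $t$ between $0$ and the largest zero. This means that $2e(\mu+A)u\ge(2e+1)B$ there. If $n=3$, then $e=0$ and $B<0$. If $n>3$, then $\lambda=6e+1/2$, and so
\[
\frac{2e+1}{2e}B=A-(\lambda+e)+(\lambda+e)\frac{5e-1/2}{2e}\le A+\frac32(\lambda+e)\le A+2\lambda .
\]
On the other hand, $(\mu+A)u\ge A+2\lambda$ by \eqref{ZERO}. The claim follows.

The $t$-derivative of $\dot y^2+Vy^2$ is $y^2\,dV/dt\ge0$. Hence $|\dot y|=u^{(\lambda+1-e)/2}|G'|$ is nondecreasing along the nonnegative zeros. Finally, $a_i/W_i$ is proportional to $u^{\lambda+3/2}|G'|^3$ at $t_i$, and $\lambda+\frac32+\delta=\frac32(\lambda+1-e)$.
\end{proof}

\begin{corollary}\label{CO.CROSS}
Let $f$ be even, and suppose that $f(t)>0$ and $|t|\le t'\le1$ imply $f(t')>0$. Let $\varpi=1$ or $\varpi=1+\delta t^2$. If $Q(\varpi f)\ge0$, then
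\[
\sum_ia_if(t_i)\ge c\,Q(\varpi f).
\]
\end{corollary}

\begin{proof}
The function $(1-t^2)^{-\delta}/\varpi$ increases with $|t|$. So the positive numbers $h_i=a_i/(W_i\varpi(t_i))$ are nondecreasing in $|t_i|$. One of them, say $h$, satisfies $(h_i-h)f(t_i)\ge0$ for all $i$. Thus $\sum a_if(t_i)\ge h\,Q(\varpi f)$.
\end{proof}

\subsection{An auxiliary optimisation problem}

\begin{proposition}\label{PR.ZONAL}
If $m\ge3$ and $v$ makes the angle $\tau$ with the $x_n$-axis, then
\[
I(v)\le I(\mathbf e_n)-c\sin^2\tau .
\]
\end{proposition}

\begin{proof}
Put $D=\psi-T_\tau\psi$. Then $D(0)\le0$, and for $t\ne0$
\[
\frac{T_\tau\psi(t)}{\psi(t)}=\E\,|\cos\tau+y\,\xi\sin\tau|^m,\qquad y=\frac{\sqrt{1-t^2}}{|t|}.
\]
The right side is even and convex in $y$, hence nonincreasing in $|t|$. So $D$ has the sign property required in Corollary \ref{CO.CROSS}. By \eqref{NODAL} it suffices to prove
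\begin{equation}\label{GOAL}
Q(\varpi D)\ge c\sin^2\tau
\end{equation}
for one of the two choices of $\varpi$. Put $M=\int\psi\,d\nu$. Since $\int t^2\psi\,d\nu=M(m+1)/(m+n)$, we have
\begin{equation}\label{YPSI}
\int Y\psi\,d\nu=\frac{mM}{m+n}.
\end{equation}

\emph{Case 1: $m$ is even.} Take $\varpi=1+\delta t^2$. Then $\varpi D$ is a polynomial of degree at most $m+2\le2m-1$. By exactness and \eqref{T2}, $Q(\varpi D)=\delta\sin^2\tau\int Y\psi\,d\nu$, which proves \eqref{GOAL}.

For odd $m=2N+1$ we use Markov's method of Hermite interpolation. Write the monic multiple of $G_m$ as
\[
\hat G(t)=t\,q(t^2),\qquad q(x)=\prod_{j=1}^N(x-x_j).
\]
Let $\mathcal H$ be the polynomial of degree at most $2N-1$ that agrees with $x^{N+1/2}$, in value and first derivative, at each $x_j$. In Hermite's contour integral for the remainder, deform the contour onto the negative axis. For $x\ge0$ this gives
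\begin{equation}\label{HERM}
x^{N+1/2}-\mathcal H(x)=(-1)^{N+1}\chi_0(x)q(x)^2,
\end{equation}
where
\[
\chi_j(x)=\frac1\pi\int_0^\infty\frac{u^{N+1/2-j}\,du}{q(-u)^2(u+x)},\qquad j=0,1 .
\]
Both $\chi_j$ are positive and decreasing, and $\chi_0(x)=\chi_0(0)-x\chi_1(x)$. Therefore $\psi$ is the sum of $(-1)^N\chi_1(t^2)\hat G^2$ and a polynomial of degree at most $2m-2$. Consequently
\begin{equation}\label{QD}
Q(D)=(-1)^{N+1}Q\big(T_\tau[\chi_1(t^2)\hat G^2]\big).
\end{equation}
Expand $\hat G^2$ in Gegenbauer polynomials. Only the top term is not integrated exactly by $Q$, and $Q(\hat G^2)=0$. Hence
\begin{equation}\label{QG}
Q(T_\tau[\hat G^2])=\Big(1-\frac{G_{2m}(\cos\tau)}{G_{2m}(1)}\Big)\int\hat G^2d\nu .
\end{equation}
We also have
\begin{equation}\label{G2M}
c\sin^2\tau\le1-\frac{G_{2m}(\cos\tau)}{G_{2m}(1)}\le\frac{m(2m+n-2)}{n-1}\sin^2\tau .
\end{equation}
The lower bound holds because $|G_{2m}|<G_{2m}(1)$ in $(-1,1)$ and $G_{2m}'(1)>0$. For the upper bound, the derivative of $G_{2m}(t)$ with respect to $t^2$ is a multiple of the Jacobi polynomial $P_{m-1}^{(\lambda+1/2,\,1/2)}(2t^2-1)$. Its modulus is largest at $t=1$ by \cite[Theorem 7.32.1]{Sz}, and $G_{2m}'(1)/G_{2m}(1)=\mu_{2m}/(n-1)$.

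\emph{Case 2: $N$ is odd.} Since $\chi_1\ge\chi_1(1)>0$ on $[0,1]$, formulas \eqref{QD}--\eqref{G2M} give \eqref{GOAL} with $\varpi=1$.

\emph{Case 3: $N$ is even.} Now $Q(D)\le0$, and we take $\varpi=1+\delta t^2$ to compensate. Put $\Theta=\int q(t^2)^2d\nu$. Integrate the derivative of $t\,q(t^2)^2(1-t^2)^{\lambda+1/2}$ over $[-1,1]$ and use the orthogonality of $\hat G$. This gives $\Theta=(2m+n-2)\int\hat G^2d\nu$. So by \eqref{QD}--\eqref{G2M},
\begin{equation}\label{LOSS}
Q(D)\ge-\frac{m\,\chi_1(0)\,\Theta}{n-1}\sin^2\tau .
\end{equation}
By \eqref{HERM}, $\psi\le\mathcal H(t^2)$, with equality at the nonzero nodes. Also $t^2\mathcal H(t^2)$ has degree at most $2m-2$. Using \eqref{T2}, then \eqref{HERM}, \eqref{YPSI} and $Y\ge-1/(n-1)$, we obtain
\begin{equation}\label{GAIN}
\begin{split}
Q(t^2D)&\ge Q\big(t^2(1-T_\tau)[\mathcal H(t^2)]\big)=\sin^2\tau\int Y\,\mathcal H(t^2)\,d\nu\\
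&\ge\Big(\frac{mM}{m+n}-\frac{\chi_0(0)\,\Theta}{n-1}\Big)\sin^2\tau .
\end{split}
\end{equation}

Let $\bar x$ be the geometric mean of the $x_j$. Then $|q(-u)|\ge(u+\bar x)^N$, and the beta integral gives
\[
\chi_1(0)\,\Theta\le\epsilon M,\qquad\chi_0(0)\,\Theta\le\bar x\,\epsilon M,\qquad
\epsilon:=\frac{(\frac12)_{N-1}(\frac12)_N}{(2N-1)!}\,\frac{\Theta}{\bar x^{N+1/2}M},
\]
where $(a)_j$ is the Pochhammer symbol. Together with \eqref{LOSS} and \eqref{GAIN}, this yields
\begin{equation}\label{FIN}
Q(\varpi D)\ge\frac{mM\sin^2\tau}{n-1}\Big[\frac{(n-1)^2}{8(m+n)}-\epsilon\Big(1+\frac{(n-1)\bar x}{8m}\Big)\Big].
\end{equation}
It remains to show that the bracket is positive.

The standard formulas for the coefficients and the norm of $G_m$ give
\[
\bar x^N=\frac{(\frac32)_N}{(\lambda+N+1)_N},\qquad
\Theta=\frac{N!\,(\frac32)_N(\lambda+\frac12)_N}{(\lambda+1)_N\,(\lambda+N+1)_N^2}.
\]
In particular $\bar x\le(N+\frac12)/(2N+\lambda)<m/(n-1)$. So it is enough to prove that
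\begin{equation}\label{EPS}
\epsilon\le\frac{(n-1)^2}{9(m+n)}.
\end{equation}
Define $\bar y$ by $\bar y^N=\int t^{2N}d\nu=(\frac12)_N/(\lambda+1)_N$. By Jensen's inequality $M\ge\bar y^{N+1/2}$, whence
\[
\epsilon\le\frac N{(2N-1)4^{N-1}}\,\frac{(\lambda+\frac12)_N}{(\lambda+N+1)_N}\,(\bar x\bar y)^{-1/2}.
\]
Next, $(\bar x\bar y)^{-N}=(\lambda+1)_{2N}\big/\big((\frac12)_N(\frac32)_N\big)$. The numerator is at most $(\lambda+N+\frac12)^{2N}$. The denominator is at least $(9/7)^{2N}$: for $N=2$ it equals $45/16$, and each further step multiplies it by more than $8$. So $(\bar x\bar y)^{-1/2}\le\frac79(\lambda+N+\frac12)$.

Keep only the first two factors of the quotient $(\lambda+\frac12)_N/(\lambda+N+1)_N$; the others are less than $1$. Since $m+n=2(\lambda+N+\frac32)$, we get
\[
\frac{\epsilon\,(m+n)}{(n-1)^2}\le\frac{7N}{9(2N-1)4^{N-1}}\cdot\frac{\lambda+\frac32}{2\lambda+1}\cdot\frac{\lambda+N+\frac12}{\lambda+N+1}.
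\]
The last two factors are at most $1$, so for $N\ge4$ the right side is at most $1/144$. For $N=2$ the first factor is $7/54$. The product of the other two equals $6/7$ if $\lambda=1/2$, and is at most $5/6$ if $\lambda\ge1$. This proves \eqref{EPS}.
\end{proof}

\subsection{Proof of Theorem \ref{TH.HALF}}
The case $k=1$ was noted after \eqref{RED}. Let $k\ge2$ and $0<\tau\le\pi/2$. Apply Proposition \ref{PR.ZONAL} to each term of \eqref{RED}. We have $\gamma_0\ge(\sin\tau/\tau)^2\ge4/\pi^2$, and the angle between $v(\vartheta_0)$ and $\mathbf e_n$ is $\tau-\tau/m\ge\tau/2$. Hence
\begin{equation}\label{STRICT}
C_k(\tau)\le C_k(0)-c\,\tau^2 .
\end{equation}
Formula \eqref{CK} for $C_k=C_k(0)$ follows from \eqref{RED} and \eqref{NODAL}. \qed

\begin{remark}\label{RE.PLANE}
In the half-plane, the sharp constant in the direction at the angle $\tau$ to the normal is proportional to
\[
\int_0^\pi|\cos((k+1)\theta-k\tau)|\,|\cos\theta|^{k-1}d\theta .
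\]
Let $k=4$. The coefficient of $\cos2j\theta$ has sign $(-1)^{j+1}$ in $|\cos\theta|$ for $j\ge1$, and sign $(-1)^j$ in $|\cos\theta|^3$ for $j\ge2$. So the integral equals $A_0-\sum_{j\ge1}A_j\cos8j\tau$ with all $A_j>0$. The normal direction therefore gives the \emph{smallest} constant.
\end{remark}

\section{The optimisation problem in the unit ball}

By Lemma \ref{LE.BALL}, we must show that $F(\rho,\tau)<F(\rho,0)$ for $0<\tau\le\pi/2$. Once part i) of Theorem \ref{TH.BALL} is known, only finitely many $k$ remain. It is then enough to prove ii) and iii) with $\varepsilon$ depending on $k$.

\subsection{Derivatives of high order}
In this subsection, implied constants depend only on $n$ unless a bounded parameter has been fixed. Put
\[
H=(g^2+g'^2/k^2)^{1/2},\qquad d_k=2^{1-\lambda}k^{\lambda-1}/\Gamma(\lambda).
\]
Apply \cite[Theorem 8.21.13]{Sz} to $G_k$ and $G_k'$. For $k\sin\theta\ge1$ this gives
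\begin{equation}\label{DARB}
g-\frac{ig'}k=\frac{d_k}{\sin^\lambda\theta}\Big(e^{i(k+\lambda)\theta-i\lambda\pi/2}+O\Big(\frac1{k\sin\theta}\Big)\Big).
\end{equation}
Also $H\le2g(0)\lesssim d_kk^\lambda$. Hence $H\lesssim d_k\sin^{-\lambda}\theta$ on all of $(0,\pi)$.

\begin{lemma}\label{LE.SIMPLE}
Let $k$ be large, $p>0$ and $p+z^2+\beta^2\le1$. Then the function $K$ in \eqref{SLICE} has at most $k+2$ zeros in $[0,\pi]$, and $|K'|\gtrsim k^2SH$ at each of them.
\end{lemma}

\begin{proof}
Write $g-ig'/k=He^{i\varphi_1}$, so that
\[
\varphi_1'=\frac{k(g'^2-gg'')}{k^2g^2+g'^2}.
\]
By \eqref{ODE}, $g'^2-gg''=g'^2+\mu_kg^2+2\lambda gg'\cot\theta$. So $\varphi_1'\ge k/2$ where $k\sin\theta\ge2\lambda$.

By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, $g(u/k)/g(0)$ converges locally uniformly, with its derivatives, to a multiple $j(u)$ of $u^{1/2-\lambda}J_{\lambda-1/2}(u)$. This function is a canonical product with simple real zeros, so $j'^2-jj''>0$. Using also the symmetry $\theta\mapsto\pi-\theta$, we get $\varphi_1'\gtrsim k$ on $[0,\pi]$. Since $g$ has $k$ zeros, the total increase of $\varphi_1$ is $k\pi$.

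Now write $\alpha/k+is'=Ae^{i\varphi_2}$ with $|\varphi_2|<\pi/2$. Let $\varrho^2=p+z^2+\beta^2=S^2+s'^2$. Then $A\ge\varrho\ge S$, and the derivative of $\alpha/k+is'$ is $O(\varrho)$. So $\varphi_2'=O(1)$. The lemma follows from the identity $K=kAH\cos(\varphi_1-\varphi_2)$.
\end{proof}

For $\partial=\partial_z$ or $\partial_\beta$ we have $|K|+|\partial K|\lesssim kH$ and $|\partial^2K|\lesssim kH/S$. The derivatives of $w$ with respect to $s$ are
\[
w_s=(k+O(1))\,r^k/S^2,\qquad w_{ss}=(k^2+O(k))\,r^k/S^3 .
\]
Insert these in \eqref{DER}, and use $1/S\le2/r$ and Lemma \ref{LE.SIMPLE}. We obtain
\begin{align}
\Phi_z&=k\int_0^\pi\frac{r^k}{S^2}\cos\theta\,|K|\sin^{n-2}\theta\,d\theta+O\Big(kd_k\int_0^\pi r^{k-3}\sin^\lambda\theta\,d\theta\Big),\label{PZ}\\
\Phi_{\beta\beta}&=k^2\int_0^\pi\frac{r^k}{S^3}\sin^2\theta\,|K|\sin^{n-2}\theta\,d\theta\notag\\
&\qquad+O\Big(k^2d_k\int_0^\pi r^{k-3}\sin^{\lambda+1}\theta\,d\theta+kd_k\max_\theta r^{k-3}\sin^\lambda\theta\Big).\label{PBB}
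\end{align}
Formula \eqref{PBB} also holds for $\Phi_{zz}$, with $\cos^2\theta$ in place of $\sin^2\theta$ and $\sin^\lambda\theta$ in place of $\sin^{\lambda+1}\theta$.

We shall need the positive functions
\[
\iota(u)=\E\,e^{u\xi},\qquad\iota_1(u)=\frac1{n-2}\,\E\,[(1-\xi^2)e^{u\xi}].
\]
They satisfy $\iota'=u\iota_1$ and $\iota-\iota''=(n-2)\iota_1$. Therefore
\begin{equation}\label{IOTA}
(u^{n-1}\iota_1)'=u^{n-2}\iota .
\end{equation}

\begin{proof}[Proof of Theorem \ref{TH.BALL} i)]
Suppose the statement is false. Then there is a sequence $k\to\infty$, with $\rho\in(0,1)$ and $\tau\in(0,\pi/2]$ depending on $k$, such that $F(\rho,\cdot)$ attains its maximum at $\tau$. By \eqref{DTAU}, $\mathcal D\le0$ at these points. Put $\kappa=k\rho$. After passing to a subsequence, one of three cases occurs.

\emph{Case 1: $\kappa$ is bounded.} We may assume that $kz\to Z$ and $kb\to B$. Uniformly for bounded $kz$ and $k\beta$, we have $S\to1$, $s'\to0$, $\alpha/k\to1$ and $r^k=e^{ks}+o(1)$. The errors in the formulas for $\Phi_{zz}$ and $\Phi_{\beta\beta}$ are $O(k^2d_k)$. In the main terms we use \eqref{DARB}. The rapidly oscillating factor $|\cos((k+\lambda)\theta-\lambda\pi/2)|$ converges weakly to its mean $2/\pi$.

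Put $\Sigma(\theta)=\sinh(Z\cos\theta)/Z$, read as $\cos\theta$ if $Z=0$. After symmetrizing under $\theta\mapsto\pi-\theta$, we find that $\pi\mathcal D/(2k^3d_k)$ tends to
\[
\int_0^\pi\big[\Sigma\cos\theta\;\iota(B\sin\theta)-\cosh(Z\cos\theta)\sin^2\theta\;\iota_1(B\sin\theta)\big]\sin^\lambda\theta\,d\theta .
\]
By \eqref{IOTA}, the integrand is $\sin^{-\lambda}\theta$ times the derivative of $\Sigma\sin^{n-1}\theta\;\iota_1(B\sin\theta)$. Integration by parts shows that the limit equals
\[
\lambda\int_0^\pi\Sigma\cos\theta\;\iota_1(B\sin\theta)\sin^\lambda\theta\,d\theta>0 .
\]
This contradicts $\mathcal D\le0$.

For the other two cases, let $\phi$ be the angle between $x$ and $\eta$. Then $\phi\ge|\theta-\tau|$ and $S^2=1-\rho^2\sin^2\phi$. Also $\partial_\phi\log r=-\rho\sin\phi/S$. Hence
\begin{equation}\label{GAUSS}
r\le(1+\rho)e^{-\rho\phi^2/5},\qquad \log\frac r{1+\rho}=-\frac{\rho\phi^2}2(1+o(1))\quad(\phi\to0),
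\end{equation}
uniformly in $\rho$. Put $\Lambda=d_k(1+\rho)^k\kappa^{-(\lambda+1)/2}$.

\emph{Case 2: $\kappa\to\infty$ and $\tau\sqrt\kappa\to y<\infty$.} Now $z/\rho\to1$. Substitute $\theta=u/\sqrt\kappa$. For fixed $u$ we have $S\to1$, $s'\to0$, $\alpha/k\to1$ and
\[
(1+\rho)^{-k}r^k\to e^{-(u^2-2uy\xi+y^2)/2}.
\]
The first part of \eqref{GAUSS} gives a Gaussian majorant in $u$. The error in \eqref{PZ} is $O(k\Lambda)$. The error in \eqref{PBB} is $O((k^2\kappa^{-1/2}+k\kappa^{1/2})\Lambda)=o(k^2\Lambda)$. The frequency of the oscillation in $u$ is at least $\sqrt k$, so \eqref{DARB} again produces the factor $2/\pi$. Thus $\pi\rho\,\mathcal D/(2k^2\Lambda)$ tends to $e^{-y^2/2}$ times
\[
\int_0^\infty[\iota(uy)-u^2\iota_1(uy)]\,e^{-u^2/2}u^\lambda du=\lambda\int_0^\infty\iota_1(uy)\,e^{-u^2/2}u^\lambda du>0 .
\]
Here we integrated by parts: by \eqref{IOTA}, the first integrand is $u^{-\lambda}$ times the derivative of $u^{n-1}\iota_1(uy)e^{-u^2/2}$. This again contradicts $\mathcal D\le0$.

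\emph{Case 3: $\kappa\to\infty$ and $y:=\tau\sqrt\kappa\to\infty$.} The substitution of Case 2 shows that $F(\rho,0)\gtrsim k\Lambda$. By \eqref{GAUSS},
\[
F(\rho,\tau)\lesssim kd_k(1+\rho)^k\int e^{-\kappa\phi^2/6}\sin^{-\lambda}\theta\,d\sigma .
\]
The region $\min(\theta,\pi-\theta)\ge\tau/2$ contributes $O(\tau^{-\lambda}\kappa^{-(n-1)/2})$ to the integral. Elsewhere $\phi\ge\tau/2$, and the contribution is $O(\tau^{\lambda+1}e^{-y^2/24})$. Hence
\[
F(\rho,\tau)\lesssim k\Lambda\,\big(y^{-\lambda}+y^{\lambda+1}e^{-y^2/24}\big)=o(F(\rho,0)).
\]
This contradicts the choice of $\tau$.
\end{proof}

\subsection{Points near the centre}
We prove Theorem \ref{TH.BALL} ii). Fix $k\ge2$ and put $\tilde k=k+\lambda$. At $x=0$ the function $K=\tilde kg$ has simple zeros. So, as $x\to0$, the quantity $\mathcal D$ tends to
\[
\mathcal D_0=\Phi_{zz}(0,0)-\frac{\Phi_{\beta\beta}(0,0)}{n-1}\qquad(p=1).
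\]
By \eqref{DTAU} it suffices to show that $\mathcal D_0>0$. For $p=1$, up to terms of third order in $(z,\beta)$,
\[
wK=\tilde kg+\big[(k\tilde k+\lambda)sg-s'g'\big]+\big[\tfrac k2(k\tilde k+2\lambda)s^2g-kss'g'\big].
\]
The operator $\frac12(\partial_z^2-\frac1{n-1}\partial_\beta^2)$ sends $s^2$, $ss'$ and $s'^2$ to $Y$, $\frac12\partial_\theta Y$ and $\frac{n-2}{n-1}-Y$, respectively, where $Y=Y(\cos\theta)$.

Let $J=\int|G_k|\,Y\,d\nu$, and let $t_i$ and $a_i$ refer to $G_k$. We use \eqref{DER} and integrate the term with $ss'$ by parts, noting that $\Delta_SY=-2nY$. This gives
\[
c_n\mathcal D_0=k(k\tilde k+2\lambda-2n)J+\frac2{\tilde k}\sum_ia_i\Big(\frac{n-2}{n-1}-Y(t_i)\Big).
\]
We have $k\tilde k+2\lambda-2n=(k-2)(\tilde k+2)$. By Lemma \ref{LE.GREEN},
\[
2\sum_ia_iY(t_i)=(\mu_k-2n)J=(k-2)(k+n)J .
\]
Therefore
\[
c_n\mathcal D_0=\Big(k(\tilde k+2)-\frac{k+n}{\tilde k}\Big)(k-2)J+\frac{2(n-2)}{\tilde k(n-1)}\sum_ia_i .
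\]
The first bracket is positive, since $k+n<2(\tilde k+2)$. Since $Q(Y)=0$, Corollary \ref{CO.CROSS} gives $\sum a_iY(t_i)\ge0$, that is, $(k-2)J\ge0$. So $\mathcal D_0>0$. \qed

\subsection{Points near the boundary}
We prove Theorem \ref{TH.BALL} iii). Fix $k\ge2$; constants may now depend on $k$. It is enough to show that the limit
\begin{equation}\label{LIM}
\lim_{(\rho,\tau)\to(1^-,0^+)}\frac{F(\rho,\tau)-F(\rho,0)}{\tau^2}
\end{equation}
exists. Indeed, letting $\rho\to1$ first, we see from Lemma \ref{LE.BALL} and \eqref{STRICT} that it is negative. This settles all $\tau\le\tau_0$, for some $\tau_0>0$ and all $\rho$ near $1$. For $\tau\ge\tau_0$ we use \eqref{STRICT} and the uniform continuity of $F$.

This time fix $x=\rho\mathbf e_1$, let $\ell=\mathbf e_1\cos\tau+\mathbf e_2\sin\tau$, and write $\eta=(\cos\theta,\xi\sin\theta,\dots)$. Then $s=\rho\cos\theta$, $w$ and $\alpha$ do not depend on $\tau$. Uniformly in $\rho$,
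\[
K=K_0(\theta)+\tau\xi K_1(\theta)+\tau^2K_2(\theta,\xi)+O(\tau^3),\qquad K_0=\alpha g+\rho g'\sin\theta,
\]
and the $K_j$ are continuous up to $\rho=1$.

We first estimate the set where $K_0$ is small. By \eqref{ODE},
\[
K_0'=-\rho\sin\theta\Big(\mu_k+\frac{ks+\lambda r}S\Big)g+\big(\alpha+(1-2\lambda)s\big)g' .
\]
Since $|s|\le S$ and $\lambda\ge1/2$, both $\alpha$ and $\alpha+(1-2\lambda)s$ are at least $kS$. The first bracket is at least $\mu_k-k\ge k^2$. So the linear map $(g,g')\mapsto(K_0,K_0')$ has bounded entries, and its determinant is at least $k^2(S^2+\rho^2\sin^2\theta)=k^2$.

It follows that $|K_0|+|K_0'|\ge2c$ and $K_0'=O(1)$, with $c>0$ independent of $\rho<1$. Only boundedly many components of $\{|K_0|<c\}$ can meet $\{|K_0|\le c/2\}$, because each of them has length bounded below. On each of them $|K_0'|\ge c$. Thus
\begin{equation}\label{SUB}
|\{\theta:|K_0(\theta)|\le u\}|\lesssim u\qquad(u>0,\ \rho<1).
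\end{equation}

Now write
\[
F(\rho,\tau)-F(\rho,0)=\int w\sgn K_0\,(K-K_0)\,d\sigma+2\int_{KK_0<0}w|K|\,d\sigma .
\]
Since $\E\xi=0$, the first integral is $\tau^2\int w\sgn K_0\,K_2\,d\sigma+O(\tau^3)$. The coefficient of $\tau^2$ converges as $\rho\to1$, by dominated convergence.

In the second integral, $|K|+|K_0|=O(\tau)$. Fix $a>0$ smaller than the least positive zero of $G_{k+1}$, and let $\sqrt p\le a$. Where $\cos\theta\le a$ we have $r\le3a$, so $w\le2r^{k-1}\lesssim a$. By \eqref{SUB}, this region contributes $O(a\tau^2)$.

Where $\cos\theta\ge a$, the function $K_0$ converges in $C^1$ to $(k+1)G_{k+1}(\cos\theta)$, whose zeros are simple. Near each zero, the set $\{KK_0<0\}$ is, for fixed $\xi$, an interval of length $\tau|\xi K_1/K_0'|+o(\tau)$. So the contribution of this region, divided by $\tau^2$, tends to
\[
\frac{c_n}{n-1}\sum\frac{wK_1^2\sin^{n-2}\theta}{|K_0'|}.
\]
The sum runs over the zeros in $(0,\pi/2)$ at $\rho=1$, and it does not depend on $a$. Letting $a\to0$, we conclude that the limit \eqref{LIM} exists. \qed

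\subsection{A boundary result}
Lemma \ref{LE.BALL} and Theorem \ref{TH.HALF} give, for every $k\ge1$,
\[
\lim_{|x|\to1}(1-|x|)^k\sup_{|U|\le1}\|D^kU(x)\|=C_k ,
\]
where $U$ is harmonic in $\mathbf B^n$ and $C_k$ is the constant \eqref{CK}. For $k=1$ this is the boundary relation of \cite{KM,Ma}.

\end{document}
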